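\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Asymptotic steady-state operators for vibrating molecular junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that asymptotic steady-state operators exist for a molecular junction with interacting electrons and undamped harmonic vibrations. The leads are treated in the wide-band limit, and no parameter is assumed to be small. If every vibrational mode is coupled to an orbital in contact with the leads, all moments of the vibrational energy stay bounded in time at any bias. At nonzero temperature such a junction relaxes to a unique steady state if and only if no nontrivial conserved quantity of the molecule commutes with the contacts. In particular, the Anderson-Holstein model then has neither runaway heating nor bistability. The results are compared with those of the Green's function and mean-field methods.
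\end{abstract}

\maketitle

\section{Introduction}

A molecule held between electrodes at different chemical potentials carries a current, and each passing electron pushes on its nuclei. One expects that the heating of the vibrations is eventually balanced by the energy which they return to the electrodes, and that the junction settles in a steady state with no memory of its preparation. Both expectations have been questioned. Current-induced vibrational instabilities appear in rate equations, semiclassical theories and numerical studies \cite{koch,hartle,lu,schinabeck,mack}. Mean-field theory predicts several steady states \cite{galperin}, and simulations show a long-lived dependence on the initial state \cite{albrecht,wilner}. A simulation covers a finite time and a finite number of phonons, so it cannot decide either question.

The long-time average of a Heisenberg operator, which goes back to Kubo and Zubarev \cite{kubo,zubarev}, is a natural tool here. Gelin and Kosov \cite{gelin} assumed a unique steady state and evaluated this average for quadratic Hamiltonians. The existence of steady states has been proved for quadratic Hamiltonians under spectral conditions \cite{ajpp,nenciu}, for finite-level systems weakly coupled to reservoirs \cite{jp,mms,djp}, and for fermions with a weak bounded interaction \cite{fmu,jop,cmp}. For the electron-phonon problem, Wilner \textit{et al.} \cite{wilner} argued that a steady state, if it exists, is independent of the initial electronic occupation. We know of no proof that it exists, or that it is independent of the vibrational preparation. The main obstacle is that an oscillator can store unlimited energy while the bias supplies energy forever. Here we show that wide-band leads act on a vibration of large amplitude as a dry friction, and we use this to prove existence and uniqueness at arbitrary coupling.

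\section{Asymptotic operators}

\subsection{Model and results}

Let us consider a molecule with $N$ spin orbitals $d_i$ and $M$ vibrational modes $b_\nu$. Its Hamiltonian is
\begin{equation}
H_S=H_v+V,\qquad H_v=\sum_\nu\Omega_\nu b_\nu^\dagger b_\nu,\qquad
V=H_e+\sum_i\ell_i n_i,\qquad \ell_i=\sum_\nu\lambda_{i\nu}(b_\nu+b_\nu^\dagger).
\label{hs}
\end{equation}
Here $n_i=d_i^\dagger d_i$, $\Omega_\nu>0$, the $\lambda_{i\nu}$ are real, and $H_e$ is any Hermitian even polynomial in $d_i,d_i^\dagger$. A single mode with an arbitrary Hermitian coupling matrix takes this form after a change of orbitals. The molecule is attached to finitely many wide-band channels,
\begin{equation}
H_B=\sum_a\int d\omega\,\omega\,c_a^\dagger(\omega)c_a(\omega),\qquad
H_{SB}=i\sum_a\int\frac{d\omega}{\sqrt{2\pi}}\,D_a^\dagger c_a(\omega)+{\rm h.c.},\qquad
D_a=\sum_i v_{ia}^*d_i .
\end{equation}
The level-width matrix is $\Gamma=vv^\dagger$. Channel $a$ has the Fermi distribution $f_a(\omega)$ with chemical potential $\mu_a$ and inverse temperature $0<\beta_a\le\infty$. We write $\rho_B$ for this state of the leads and $\langle\cdot\rangle_B$ for its averages.

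The field arriving at time $t$ is $\xi_a(t)=\int d\omega\,e^{-i\omega t}c_a(\omega)/\sqrt{2\pi}$, and $\xi_a(g)=\int g(t)\xi_a(t)dt$. Let $\mathcal M$ be the von Neumann algebra generated, in the thermal representation, by the bounded operators on the molecular space $\mathcal H_S$ and the fields arriving at $t>0$. The observables form its even part $\mathcal O$, which commutes with fermion parity. A state $\phi$ is given by any density matrix in this representation, so initial correlations are allowed. We put $\phi_t(A)=\phi(A(t))$. As in Ref.~\cite{gelin}, the asymptotic operator is
\begin{equation}
\overline A=\lim_{\eta\to+0}\eta\int_0^\infty dt\,e^{-\eta t}A(t).
\label{abel}
\end{equation}

We call orbital $i$ \emph{contacted} if $d_i$ is a linear combination of the $D_a$. If $\Gamma>0$, all orbitals are contacted. A free classical vibration with amplitudes $z\in\mathbb C^M$ shifts level $i$ by $\ell_i(z,t)=2\,{\rm Re}\sum_\nu\lambda_{i\nu}z_\nu e^{-i\Omega_\nu t}$. We use two conditions.
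\begin{itemize}
\item[(C1)] There is no dark mode: if $\ell_i(z,t)=0$ for all $t$ and all contacted $i$, then $z=0$. For distinct frequencies this says that each mode couples to some contacted orbital.
\item[(C2)] The only even projections on $\mathcal H_S$ which commute with $H_S$ and all $D_a$ are $0$ and $1$.
\end{itemize}
We shall prove the following statements.
\begin{itemize}
\item[(i)] Assume (C1). For every initial state $\rho_S\otimes\rho_B$ in which all moments of $H_v$ are finite, and every $p\ge1$,
\begin{equation}
\sup_{t\ge0}\,\langle H_v^p(t)\rangle<\infty,\qquad \limsup_{t\to\infty}\,\langle H_v^p(t)\rangle\le C_p ,
\label{moments}
\end{equation}
where $C_p$ does not depend on $\rho_S$.
\item[(ii)] Assume (C1). The limit (\ref{abel}) exists for every $A\in\mathcal O$, in the sense that its average converges in every state.
\item[(iii)] Assume (C1), (C2) and $\beta_a<\infty$ for all $a$. There is a steady state $\phi_+$ such that, for every state $\phi$,
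\begin{equation}
\lim_{t\to\infty}\ \sup_{A\in\mathcal O,\ \|A\|\le1}|\phi(A(t))-\phi_+(A)|=0 .
\label{mixing}
\end{equation}
The limit (\ref{abel}) converges strongly, and $\overline A=\phi_+(A)\,1$.
\item[(iv)] If (C2) fails, the junction never forgets its initial state. If $\Gamma>0$, then (C1) and (C2) are equivalent.
\end{itemize}
Statements (i) and (ii) include zero temperature. For $\Gamma>0$ and nonzero temperatures, relaxation to a unique steady state is therefore equivalent to the absence of a dark mode.

\subsection{Equations of motion}

We realize the leads on the Fock space $\mathcal F$ of particles $p_a$ and holes $h_a$ \cite{arakiwyss}:
\begin{equation}
c_a=\sqrt{1-f_a}\,p_a+\sqrt{f_a}\,h_a^\dagger,\qquad
\tilde c_a=\sqrt{1-f_a}\,h_a^\dagger-\sqrt{f_a}\,p_a .
\label{aw}
\end{equation}
The vacuum $|0\rangle$ represents $\rho_B$, and the mirror fields $\tilde c_a$ anticommute with all physical fermions. On $\mathcal H_S\otimes\mathcal F$ the lead fermions carry the molecular parity as a factor. Then $\mathcal M=B(\mathcal H_S)\otimes\mathcal R$, where $\mathcal R$ is generated by the incoming fields on $\mathcal F$. We use two standard facts. The algebra $\mathcal R$ has trivial center, because its state is gauge-invariant and quasi-free \cite{powers}. The vacuum is separating for $\mathcal R$, because it is cyclic for the mirror fields together with the fields at $t<0$; at zero temperature this is the Reeh-Schlieder property \cite{reeh}.

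Let $\Pi$ project on $q$ molecular basis vectors of definite parity. The Cauchy-Schwarz inequality gives, for even $X\ge0$,
\begin{equation}
\Pi X\Pi\le q\,{\rm Tr}_S(\Pi X\Pi),
\label{pinch}
\end{equation}
and the right side is an even element of $\mathcal R$. Also, any $X\ge0$ is at most twice its even part.

For $V=0$ the wide-band dynamics is
\begin{equation}
d^0(t)=e^{-\Gamma t/2}d+\int_0^t e^{-\Gamma(t-s)/2}v\,\xi(s)\,ds,\qquad
b_\nu^0(t)=e^{-i\Omega_\nu t}b_\nu,\qquad \xi_a(g)\to\xi_a(g_t),
\label{free}
\end{equation}
with $g_t(s)=g(s-t)$. This map preserves the anticommutators. Apply (\ref{pinch}) to the finite electronic space. It shows that the faithful state (normalized trace)$\,\otimes\rho_B$ evolves into states bounded by a fixed multiple of itself. Hence (\ref{free}) extends to a continuous semigroup $A\mapsto A^0(t)$ of normal endomorphisms of $\mathcal M$. The full dynamics is
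\begin{equation}
A(t)=W_t^\dagger A^0(t)W_t,\qquad i\dot W_t=V^0(t)W_t,\qquad W_0=1 .
\end{equation}
On a vector with at most $n$ phonons, the $k$th Dyson term is bounded by $(Ct)^k\sqrt{(n+k)!/n!}/k!$. The series therefore defines an even unitary $W_t\in\mathcal M$. The identity $W_{t+s}=(W_s)^0(t)W_t$ makes $A\mapsto A(t)$ a semigroup. Since $W_t$ commutes with the fields arriving after $t$, the incoming fields are still just shifted.

We measure the vibrational amplitude by $R=(1+H_v)^{1/2}$. The commutators $[R^s,V^0(t)]R^{-s}$ are bounded, so $W_t$ and $W_t^\dagger$ preserve the domains of all $R^s$, with bounds $e^{C_st}$. Unbounded identities below are understood on the intersection of these domains.

For $t\le t_1$, the operator $d^0(t)+\int_t^{t_1}v\xi(s)ds$ has the derivative $-\Gamma d^0(t)/2$, and its second term commutes with $V^0(t)$ and $W_t$. Conjugating with $W_t$, we obtain the integrated form of the Langevin equations
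\begin{equation}
\dot d_i=i[V,d_i]-\tfrac12(\Gamma d)_i+(v\xi)_i,\qquad
\dot b_\nu=-i\Omega_\nu b_\nu-i\sum_i\lambda_{i\nu}n_i .
\label{langevin}
\end{equation}
By (\ref{free}), $\xi_a(g)-\int_0^tg(s)D_a^0(s)ds$ anticommutes with $d^0(t)$ and $d^{0\dagger}(t)$, so it commutes with $V^0(t)$. The same differentiation shows that conjugation with $W_t$ turns it into
\begin{equation}
\xi_a(g)-\int_0^t g(s)D_a(s)\,ds .
\label{io}
\end{equation}
Thus (\ref{io}) anticommutes with $d(t),d^\dagger(t)$ and commutes with all even molecular operators at time $t$. Inserting this into the anticommutator of two outgoing fields $\xi_a^{\rm out}(t)=\xi_a(t)-D_a(t)$, we see that the terms containing $D$ cancel. The outgoing fields are therefore canonical. These are the input-output relations of Ref.~\cite{gardiner}.

In the number basis, $b_\nu$ connects only neighboring states. The corresponding eigenvalues $x,x'$ of $R$ satisfy $|x-x'|\le C/x$, while the matrix element is at most $Cx$. Hence $S=i[V,R]$ is bounded, and so is
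\begin{equation}
\Delta=R(T)-R=\int_0^TS(t)\,dt .
\end{equation}
For the same reason $\|e^{isR}Se^{-isR}-S\|\le C|s|$. Since $\|e^{isR(t)}-e^{isR}\|\le C|s|t$, it follows that
\begin{equation}
\|e^{isR}\Delta e^{-isR}-\Delta\|\le C_T|s| .
\label{lip}
\end{equation}
Next, let $w>0$ have polynomial growth, with $|w'|\le\epsilon w$ and $\epsilon\le1$, and let $F'=w^2$. The same matrix elements give $\|[V,w(R)]w(R)^{-1}\|\le C\epsilon$ and $i[V,F(R)]=w(R)\{S+O(\epsilon)\}w(R)$. Gronwall's inequality then yields
\begin{equation}
\|w(R(t))w(R)^{-1}-1\|\le e^{C\epsilon t}-1,\qquad
F(R(T))-F(R)=w(R)\{\Delta+O_T(\epsilon)\}w(R).
\label{weight}
\end{equation}

We also need the short-time behavior. Write $Z=O(\epsilon R^k)$ if $\|R^sZR^{-s-k}\|\le C_s\epsilon$ for $s=0,1,\dots$. Let $Z$ be a polynomial of degree $k$ in $b,b^\dagger$ with electronic coefficients, and let $Z^{[u]}$ be obtained from it by the replacement $d\to d^0(u)$. For $0\le u\le1$ we have $\|d^0(u)-d\|\le C\sqrt u$, $W_u-1=O(uR)$ and $W_u=1-iuV+O(u^{3/2}R)+O(u^2R^2)$. Therefore
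\begin{equation}
Z^{[u]}-Z=O(\sqrt u\,R^k),\qquad Z(u)-Z^{[u]}=O(uR^{k+1}),\qquad
Z(u)=Z^{[u]}+iu[H_S,Z]+\varrho_k ,
\label{short}
\end{equation}
where $\varrho_k$ stands for any operator of the form $O(u^{3/2}R^{k+1})+O(u^2R^{k+2})$.

\subsection{Energy balance}

In this subsection and the next, $\Psi$ is any unit vector in $\mathcal H_S\otimes\mathcal F$ whose spectral support lies in the shell $|R-r|\le L$, and $\langle\cdot\rangle$ is the average over $\Psi$. We fix $L$ and a time $T\ge4$, and then take $r$ large. All estimates are uniform in $\Psi$. The constants $C$ and $c$ do not depend on $T$ or $L$. Using (\ref{weight}) with $w(x)=(x+r)^k$, we find that $Z=O(\epsilon R^k)$ implies $\|Z(t)\Psi\|\le C\epsilon r^k$ for $0\le t\le T+1$.

We pass to Hermitian components, $d_i=(\gamma_{2i-1}+i\gamma_{2i})/\sqrt2$ and $\xi_a=(\chi_{2a-1}+i\chi_{2a})/\sqrt2$. Let $K$ be the real form of the matrix $v$, and put $V_j=[\gamma_j,V]$. Then
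\begin{equation}
\dot\gamma_j=-iV_j+(K\bar\chi)_j,\qquad \chi^{\rm out}=\chi-K^{\sf T}\gamma,\qquad
\bar\chi=\tfrac12(\chi+\chi^{\rm out}).
\label{maj}
\end{equation}
Choose a smooth real window $g$ supported in $[0,T]$ and equal to $1$ on $[1,T-1]$, with edges independent of $T$. Put $\hat X(\omega)=\int g(t)e^{i\omega t}X(t)dt$. The excitation energy which arrives during the window is represented by the positive form
\begin{equation}
\mathcal E=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\sum_j\hat\chi_j(\omega)^\dagger\hat\chi_j(\omega).
\label{ein}
\end{equation}
Such sums of squares are familiar from quantum energy inequalities \cite{fewster}.

The tunneling energy is singular in the wide-band limit, so we work with a cutoff. Let $\delta_1\ge0$ be smooth and even, supported in $[-1,1]$, with unit integral and nonnegative Fourier transform $\sigma$. Put $\delta_\Lambda(u)=\Lambda\delta_1(\Lambda u)$ and
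\begin{equation}
\Lambda=Tr^2,\qquad
\mathcal E_\Lambda[X]=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\sigma(\omega/\Lambda)\sum_j\|\hat X_j(\omega)\Psi\|^2 .
\end{equation}
Clearly $\mathcal E_\Lambda[\chi]\le\langle\mathcal E\rangle$. We introduce the symmetric bilinear form
\begin{equation}
B(X,Z)=\int\frac{d\omega}{8\pi}\,\omega\,\sigma(\omega/\Lambda)\sum_j\langle[\hat X_j(-\omega),\hat Z_j(\omega)]\rangle
=-\frac i4\iint dt\,dt'\,\delta_\Lambda'(t'-t)g(t)g(t')\sum_j\langle[X_j(t),Z_j(t')]\rangle .
\end{equation}
The fields $\chi$ and $\chi^{\rm out}$ have the same anticommutators, so
\begin{equation}
\mathcal E_\Lambda[\chi^{\rm out}]-\mathcal E_\Lambda[\chi]
=B(\chi^{\rm out},\chi^{\rm out})-B(\chi,\chi)=-2B(\gamma,K\bar\chi)=I_1+I_2 .
\end{equation}
Here $I_1=-2B(\gamma,\dot\gamma)$, and $I_2$ is the contribution of $V_j$ in (\ref{maj}).

In $I_1$ we integrate by parts in time. The term containing $-i\omega\hat\gamma(\omega)$ is odd in $\omega$ and vanishes. What remains is
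\begin{equation}
I_1=-\frac i2\iint dt\,dt'\,\delta_\Lambda'(t'-t)g(t)g'(t')\sum_j\langle[\gamma_j(t),\gamma_j(t')-\gamma_j(t)]\rangle .
\end{equation}
By (\ref{short}) the average is at most $C(|t'-t|^{1/2}+r|t'-t|)$ in modulus. Since $g'$ is supported at the two edges, $|I_1|\le C(\sqrt\Lambda+r)\le C\sqrt T\,r$.

Separating $t'>t$ and $t'<t$ in $I_2$, we get
\begin{equation}
I_2=-\frac12\int_0^\infty du\,\delta_\Lambda'(u)\int dt\,g(t)g(t+u)\langle\mathcal C_u(t)\rangle,\qquad
\mathcal C_u=\sum_j\big([\gamma_j,V_j(u)]-[\gamma_j(u),V_j]\big).
\label{i2}
\end{equation}
We evaluate $\mathcal C_u$ by a trapezoid rule. Put $y_j=\gamma_j^{[u]}-\gamma_j=O(\sqrt u)$. Write $V$ as a sum of fully antisymmetrized products of the $\gamma_j$, and let $P(s)$ be the result of replacing each $\gamma_j$ by $\gamma_j+sy_j$. Then $P(0)=V$, $P(1)=V^{[u]}$ and $P'''=O(u^{3/2}R)$. An antisymmetrized product of an even number of linear fermion operators equals half the commutator of its first factor with the antisymmetrized product of the others. Hence $P'(0)=\frac12\sum_j[y_j,V_j]$ and $P'(1)=\frac12\sum_j[y_j,V_j^{[u]}]$, which gives
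\begin{equation}
V^{[u]}-V=\tfrac14\sum_j[y_j,V_j+V_j^{[u]}]+O(u^{3/2}R).
\label{trap0}
\end{equation}
By (\ref{short}), $\gamma_j(u)-\gamma_j=y_j-iuV_j+\varrho_0$ and $V_j(u)=V_j^{[u]}+O(uR^2)$. Moreover, $u[V_j,V_j+V_j^{[u]}]=u[V_j,V_j^{[u]}-V_j]=\varrho_1$. We also have $V(u)=V^{[u]}+iu[H_v,V]+\varrho_1$. Integrating $\dot H_v=i[V,H_v]$ gives $H_v(u)=H_v+iu[V,H_v]+\varrho_1$. Thus (\ref{trap0}) becomes
\begin{equation}
H_S(u)-H_S=\tfrac14\sum_j[\gamma_j(u)-\gamma_j,V_j+V_j(u)]+\varrho_1 .
\end{equation}
Expanding the commutator, we find
\begin{equation}
\mathcal C_u=-4\{\tilde H(u)-\tilde H\}+\varrho_1,\qquad
\tilde H=H_S-\tfrac14\sum_j[\gamma_j,V_j]=H_v+O(R).
\end{equation}
The remainder $\varrho_1$ contributes at most $CT(r^2\Lambda^{-1/2}+r^3\Lambda^{-1})\le C\sqrt T\,r$ to (\ref{i2}). In the main term we shift the time difference onto $g$:
\begin{equation}
\int dt\,g(t)g(t+u)\langle\tilde H(t+u)-\tilde H(t)\rangle=-u\int dt\,(g^2)'\langle\tilde H(t)\rangle+O(u^2r^2).
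\end{equation}
Now $\int_0^\infty u\delta_\Lambda'(u)du=-1/2$. On the two edges, $\langle\tilde H(t)\rangle$ equals $\langle H_v\rangle$ and $\langle H_v(T)\rangle$, respectively, up to $O(r)$. Collecting the terms, we arrive at
\begin{equation}
\langle H_v(T)-H_v\rangle=\mathcal E_\Lambda[\chi]-\mathcal E_\Lambda[\chi^{\rm out}]+O(\sqrt T\,r).
\end{equation}
The triangle inequality gives $\mathcal E_\Lambda[\chi^{\rm out}]\ge\frac12\mathcal E_\Lambda[K^{\sf T}\gamma]-\mathcal E_\Lambda[\chi]$. Therefore
\begin{equation}
\langle H_v(T)-H_v\rangle\le2\langle\mathcal E\rangle-\tfrac12\mathcal E_\Lambda[K^{\sf T}\gamma]+C\sqrt T\,r .
\label{balance}
\end{equation}
This is the energy balance of the junction. Its error grows only as $\sqrt T$, and we show next that the dissipative term grows as $T$.

\subsection{Dissipation at large amplitude}

A strongly shaken level cannot adjust its occupation at the moment when it crosses the Fermi energy. The precise statement is
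\begin{equation}
\|n_i(t)-n_i\|\le C\sqrt t,\qquad 0\le t\le1,
\label{holder}
\end{equation}
which holds at all amplitudes at once. To prove it we conjugate with the displacement operator $\mathcal D_\alpha$, which sends $b$ to $b+\alpha$. We factorize $\mathcal D_\alpha^\dagger W_t\mathcal D_\alpha=U_tW_t'$, where the electronic unitary $U_t$ is generated by $\sum_j\ell_j(\alpha,t)n_j^0(t)$. The generator $U_t^\dagger V^0(t)U_t$ of $W'_t$ is affine in $b,b^\dagger$, with coefficients bounded uniformly in $\alpha$. Hence $W_t'-1$ and its adjoint are $O(tR)$ uniformly in $\alpha$.

The operators $d'(t)=U_t^\dagger d^0(t)U_t$ obey the linear Langevin equation
$\dot d'_i=-i\ell_i(\alpha,t)d'_i-\frac12(\Gamma d')_i+(v\xi)_i$.
Its matrix propagator is a contraction and differs from a diagonal phase matrix by at most $\|\Gamma\|t/2$. Its noise term has norm at most $\sqrt{\|\Gamma\|t}$. So $d_i'(t)$ equals $d_i$ up to a phase and an error $C\sqrt t$. For $Z=n_i(t)-n_i$ we conclude that $\mathcal D_\alpha^\dagger Z\mathcal D_\alpha=O(\sqrt t\,R)$ uniformly in $\alpha$. The matrix elements of $Z$ between coherent states, which are operators on the fermions, then satisfy
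\begin{equation}
\|\langle\alpha'|Z|\alpha\rangle\|\le C\sqrt t\,\big\|R^{-2M-1}|\alpha'-\alpha\rangle\big\|\le C\sqrt t\,(1+|\alpha'-\alpha|)^{-2M-1}.
\end{equation}
This kernel is integrable, and Schur's test gives (\ref{holder}). The last step is a version of the Calder\'on-Vaillancourt estimate \cite{calderon}. We fix $t_0>0$ such that $\|n_i(t)-n_i(t')\|\le1/2$ whenever $|t-t'|\le t_0$.

Choose a smooth function $\kappa$ which is positive on $(0,1)$, vanishes elsewhere, and satisfies $\kappa(x)^2\le x$ for $x>0$. Put $A_i^\pm(t)=\kappa(\pm\ell_i^0(t)/r)$. These operators select the configurations in which level $i$ lies far above or far below the Fermi energy. For large $r$ and $\omega>0$ we have $\omega\sigma(\omega/\Lambda)\ge\frac r2\kappa(\omega/r)^2$. A contacted $d_i$ is a combination of the $D_a$, so Parseval's identity gives
\begin{equation}
\mathcal E_\Lambda[K^{\sf T}\gamma]\ge cr\,{\sum_i}'\int_1^{T-1}dt\,\big(\|\psi_i^+(t)\|^2+\|\psi_i^-(t)\|^2\big),\qquad
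\psi_i^+(t)=\int ds\,\check\kappa(s)\,g(t+s/r)\,d_i(t+s/r)\Psi .
\label{parseval}
\end{equation}
The prime restricts the sum to contacted orbitals, $\kappa(x)=\int\check\kappa(s)e^{-isx}ds$, and $\psi_i^-$ is defined with $d_i^\dagger$ in place of $d_i$.

By (\ref{langevin}), $b_\nu(t)-b_\nu^0(t)$ is bounded by $C_T$ on $[0,T]$. Also $\|Rd_i(t)\Psi\|\le2r$, because $R(t)$ commutes with $d_i(t)$ and $R(t)-R$ is bounded. Consider the vector
\[
\zeta(u)=d_i(t+u)\Psi-\int_t^{t+u}(v\xi)_i(t')\,dt'\,\Psi .
\]
The subtracted noise has norm at most $C\sqrt{|u|}$ and commutes with $\ell_i^0(t)$. For $|u|\le1$, eq.~(\ref{langevin}) therefore gives
$\zeta'(u)=-i\ell_i^0(t)\zeta(u)+O_T(1+r\sqrt{|u|})$, and so
\begin{equation}
\|\{d_i(t+u)-e^{-iu\ell_i^0(t)}d_i(t)\}\Psi\|\le C_T(|u|^{1/2}+r|u|^{3/2}).
\end{equation}
We set $u=s/r$ and use the rapid decay of $\check\kappa$. This gives $\psi_i^+(t)=A_i^+(t)d_i(t)\Psi+o(1)$ as $r\to\infty$. In the same way $\psi_i^-(t)=A_i^-(t)d_i^\dagger(t)\Psi+o(1)$.

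Up to a bounded operator, $\ell_i^0(t)$ is a linear combination of the $b_\nu(t'),b_\nu^\dagger(t')$, for any $t'\in[0,T]$. Hence the $A_i^\pm(t)$ commute with $d(t')$, with $d^\dagger(t')$ and with one another up to $O_T(1/r)$. In particular,
\begin{equation}
\|\psi_i^+(t)\|=\|n_i(t)A_i^+(t)\Psi\|+o(1),\qquad
\|\psi_i^-(t)\|=\|\{1-n_i(t)\}A_i^-(t)\Psi\|+o(1).
\end{equation}
For $|t-t'|\le t_0$ we apply the identity $1=n_i(t)+\{1-n_i(t')\}+\{n_i(t')-n_i(t)\}$ to the vector $A_i^+(t)A_i^-(t')\Psi$. The last term has norm at most $1/2$, so
\begin{equation}
\tfrac12\|A_i^+(t)A_i^-(t')\Psi\|\le\|\psi_i^+(t)\|+\|\psi_i^-(t')\|+o(1).
\label{cross}
\end{equation}

The left side is a classical quantity for large $r$. Let $\mu_\Psi$ be the probability distribution of $z=\alpha/r$ defined by the Husimi density $\|\langle\alpha|\Psi\rangle\|^2/\pi^M$. A product of exponentials $e^{is\ell_i^0(t)/r}$ differs from its antinormally ordered form by a scalar factor which tends to $1$. Fourier expansion of $\kappa$ therefore gives
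\begin{equation}
\|A_i^+(t)A_i^-(t')\Psi\|^2=\int d\mu_\Psi(z)\,\kappa(\ell_i(z,t))^2\kappa(-\ell_i(z,t'))^2+o(1).
\end{equation}
Antinormal ordering of $(H_v/r^2-1)^2$ shows that $\mu_\Psi$ concentrates on the ellipsoid $\sum_\nu\Omega_\nu|z_\nu|^2=1$. We square (\ref{cross}), integrate it, and insert the result in (\ref{parseval}):
\begin{equation}
\mathcal E_\Lambda[K^{\sf T}\gamma]\ge cr\Big\{\min_z\Sigma_{[1,T-1]}(z)-o(1)\Big\},\qquad
\Sigma_I(z)={\sum_i}'\iint\limits_{t,t'\in I,\ |t-t'|\le t_0}\!\!\!dt\,dt'\,\kappa(\ell_i(z,t))^2\kappa(-\ell_i(z,t'))^2 .
\end{equation}
The minimum is taken over the ellipsoid.

By (C1), for each $z$ on the ellipsoid some contacted $\ell_i(z,t)$ is a nonzero trigonometric polynomial. Its mean is zero, so it changes sign at a positive time. Near that time the integrand is positive on an open set. By compactness there are $T_0$ and $c_0>0$ such that $\Sigma_{[0,T_0]}\ge c_0$ on the whole ellipsoid. Free motion preserves the ellipsoid, so every interval of length $T_0$ contributes at least $c_0$. For large $T$ we thus obtain
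\begin{equation}
\mathcal E_\Lambda[K^{\sf T}\gamma]\ge cTr .
\label{friction}
\end{equation}
The dissipated power is at least proportional to the amplitude, which is the law of dry friction.

\subsection{Bound on the vibrational energy}

We now convert (\ref{balance}) and (\ref{friction}) into a drift inequality. Lyapunov functions obtained from a high-energy limit were used for classical heat conduction in Ref.~\cite{reybellet}, and negative drift is a known source of uniform moment bounds for random sequences \cite{pemantle}.

First we check that $\mathcal E$ has finite moments in $\rho_B$. The norm $\|\hat\chi_j(\omega)|0\rangle\|$ decays faster than any power as $\omega\to+\infty$, since $f_a(\omega)$, $1-f_a(-\omega)$ and the Fourier transform of $g$ do. The contraction of two factors in (\ref{ein}) at frequencies $\omega,\omega'$ decays faster than any power of $|\omega-\omega'|$. Cut off the integral (\ref{ein}) and expand its $p$th power by Wick's theorem. Each pairing splits into closed loops. The rightmost factor of a loop is some $\hat\chi_j(\omega)$, whose contraction decays rapidly in $\omega$, and the other contractions tie the remaining frequencies to $\omega$. The moments are therefore bounded uniformly in the cutoff.

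The form (\ref{ein}) is an increasing limit of bounded forms, and it is finite on the dense set obtained by applying the commutant of $\mathcal R$ to $|0\rangle$. It defines a self-adjoint operator $\mathcal E\ge0$ affiliated with the even part of $\mathcal R$, and $\langle\mathcal E^p\rangle_B<\infty$ for all $p$. This operator commutes with $R$.

On the shell, $\langle H_v(T)-H_v\rangle=\|(R+\Delta)\Psi\|^2-\|R\Psi\|^2=2r\langle\Delta\rangle+O_{T,L}(1)$. We fix $T$ so large that the last two terms of (\ref{balance}) add up to at most $-5r$. For every $L$ there is then an $r_0\ge L$ such that
\begin{equation}
\langle\Delta\rangle\le-2+\langle\mathcal E\rangle/r\qquad(r\ge r_0).
\label{shell}
\end{equation}
To remove the restriction to a shell we use the standard localization formula \cite{cycon}. Let $\vartheta$ be real and smooth, supported in $[-1,1]$, with $\int\vartheta^2=1$ and Fourier transform $\hat\vartheta$. For $\vartheta_r=L^{-1/2}\vartheta((R-r)/L)$ we have $\int\vartheta_r^2dr=1$ and
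\begin{equation}
\int dr\,\vartheta_r\Delta\vartheta_r=\int\frac{ds}{2\pi}|\hat\vartheta(s)|^2e^{isR/L}\Delta e^{-isR/L}.
\end{equation}
By (\ref{lip}) this differs from $\Delta$ by at most $1$ in norm, once $L$ is fixed large enough. We use (\ref{shell}) for $r\ge r_0$, where $1/r\le2/R$ on the shell, and the boundedness of $\Delta$ for $r<r_0$. With a large constant $C_1$ and $Y=C_1(1+\mathcal E)$, the result is the form inequality
\begin{equation}
\Delta\le-1+\frac{Y}{2R}\le-\frac12+Y\,1_{R\le Y}.
\label{drift}
\end{equation}

For $p\ge1$ take $F(x)=(x+\sqrt{x^2+a^2})^p$. This function is increasing and convex, vanishes at $-\infty$, and satisfies $F''\le(p+1)F'/a$. For large $a$ the error in (\ref{weight}) is at most $1/4$. Then (\ref{drift}) and convexity give
\begin{equation}
F(R(T))\le F(R)-\tfrac14F'(R)+YF'(Y)\le F(R-\tfrac14)+YF'(Y).
\end{equation}
The same inequality holds for every translate of $F$. If $\phi=\rho_S\otimes\rho_B$, the restriction of $\phi_t$ to the incoming fields is $\rho_B$ at all times. We iterate $k$ times with the translates $F(x-j/4)$ and use $\sum_{j\ge0}F'(x-j/4)\le4F(x+1/4)$:
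\begin{equation}
\phi_{kT}(F(R))\le\phi\big(F(R-k/4)\big)+4\langle YF(Y+1/4)\rangle_B .
\end{equation}
The last term is finite, and the first term on the right tends to zero as $k\to\infty$. Since $F(R)\ge R^p$, and intermediate times are controlled by (\ref{weight}), this proves (i).

\subsection{Existence and uniqueness of the limit}

We follow the general pattern of the ergodic theory of quantum semigroups, which is based on supports of invariant states \cite{fagnola} and on the tail algebra \cite{arveson}. All states may be taken even.

For a state $\phi$, let $\epsilon_\phi(t)$ be the supremum of $|\phi_t(X)-\langle X\rangle_B|$ over even $X\in\mathcal R$ with $\|X\|\le1$. A weak limit point of such operators, shifted to ever later times, commutes with all incoming fields. It lies in the center of $\mathcal R$ and is a scalar. Hence $\epsilon_\phi(t)\to0$.

Let $\Pi$ be the projection $1_{R\le r}$ on $\mathcal H_S$, and let $q$ be its rank. For even $0\le X\le1$ we have $X\le2\Pi X\Pi+2(1-\Pi)$, so (\ref{pinch}) gives
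\begin{equation}
\phi_t(X)\le2q\langle{\rm Tr}_S\,\Pi X\Pi\rangle_B+2q^2\epsilon_\phi(t)+2\phi_t(1-\Pi).
\label{dom}
\end{equation}
By (i), $\sup_t\phi_t(1-\Pi)\to0$ as $r\to\infty$ for the faithful product state with $\rho_S\propto e^{-H_v}$. States bounded by multiples of a faithful state are norm dense, so the same holds for every $\phi$.

Let $\bar\phi$ be a weak$^*$ limit point of $\phi^\eta=\eta\int_0^\infty e^{-\eta t}\phi_t\,dt$ as $\eta\to0$. It is invariant. By (\ref{dom}), $\bar\phi(X)$ tends to zero along every net of operators decreasing to zero. So $\bar\phi$ is normal, that is, it is given by a density matrix. The difference $\phi-\bar\phi$ lies in the weak closure, and hence in the norm closure, of the span of the functionals $\psi-\psi_s$. On that span the time average tends to zero in norm. Therefore $\phi^\eta\to\bar\phi$ in norm, which proves (ii).

Now assume (C2) and $\beta_a<\infty$. We claim that every invariant state $\phi$ is faithful. Let $Q$ be its support projection, which is even, and let $Q^\perp=1-Q$. Invariance gives $Q^\perp(t)Q=0$. Equation (\ref{aw}) can be rewritten as
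\begin{equation}
c_a=\sqrt{\frac{f_a}{1-f_a}}\,\tilde c_a+\frac{p_a}{\sqrt{1-f_a}},\qquad
c_a^\dagger=-\sqrt{\frac{1-f_a}{f_a}}\,\tilde c_a^\dagger+\frac{h_a}{\sqrt{f_a}} .
\label{split}
\end{equation}
This is the only step of the proof of (iii) which needs nonzero temperature.

Suppose that a test function $g$ has a compactly supported Fourier transform. By (\ref{split}), $\xi_a(g_t)$ is the sum of a mirror field and an annihilation operator. The mirror field commutes with $Q^\perp(t)$. The annihilation operator tends strongly to zero as $t\to\infty$, because its test function tends weakly to zero. Hence $Q^\perp(t)\xi_a(g_t)Q\to0$ strongly. Since $\|\xi_a(g)\|=\|g\|_2$, this extends to all $g\in L^2$. For $g$ supported at positive times, invariance yields
\begin{equation}
\phi\big(\xi_a(g)^\dagger Q^\perp\xi_a(g)\big)=\lim_{t\to\infty}\phi\big(\xi_a(g_t)^\dagger Q^\perp(t)\xi_a(g_t)\big)=0 .
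\end{equation}
So $Q^\perp\xi_a(g)Q=0$, and likewise $Q^\perp\xi_a(g)^\dagger Q=0$. Thus $Q$ commutes with all incoming fields.

Consider the matrix elements $Q_{kl}\in\mathcal R$ in a molecular basis of definite parity. If $k$ and $l$ have equal parity, $Q_{kl}$ commutes with $\mathcal R$ and is a scalar. Otherwise $Q_{kl}$ is odd and anticommutes with every odd element of $\mathcal R$, including its own adjoint, so it vanishes. Therefore $Q$ acts on $\mathcal H_S$ alone.

The operator (\ref{io}) commutes with $Q^\perp(t)$, and $\xi_a(g)$ commutes with $Q$. Taking $g=1$ on $[0,t]$, we get $Q^\perp(t)\int_0^tD_a(s)ds\,Q=0$. We divide by $t$ and let $t\to0$, which gives $Q^\perp D_aQ=0$. The same argument applies to $D_a^\dagger$, so $Q$ commutes with all $D_a$ and $D_a^\dagger$.

An even operator with this property involves only the vibrations and the orbitals in the kernel of $\Gamma$. By (\ref{free}),
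\begin{equation}
Q^0(t)=e^{itH_v}Qe^{-itH_v}.
\label{qfree}
\end{equation}
The relation $Q^\perp(t)Q=0$ now says that the contraction $\Phi(t)=\langle0|e^{-itH_v}W_t|0\rangle$ on $\mathcal H_S$ preserves the range of $Q$. Its derivative at $t=0$ is $-iH_S$ on vectors with finitely many phonons, which form a core. Chernoff's product theorem \cite{chernoff} gives $\Phi(t/k)^k\to e^{-itH_S}$ strongly. Hence $Q^\perp e^{-itH_S}Q=0$ for $t\ge0$. As $H_S$ is bounded below, analyticity in the lower half-plane extends this to all real $t$. So $Q$ commutes with $H_S$, and (C2) forces $Q=1$, as claimed.

If there were two invariant states, the positive and negative parts of their difference would be invariant, by uniqueness of the Jordan decomposition. They would have orthogonal supports, which contradicts faithfulness. There is thus exactly one invariant state $\phi_+$, and $\phi^\eta\to\phi_+$ for every $\phi$.

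It remains to remove the time average. Let $\mathcal O(t)$ be the image of $\mathcal O$ at time $t$. These algebras decrease with $t$, and we put $\mathcal T=\bigcap_t\mathcal O(t)$. Choose $\Pi$ with $\phi_+(1-\Pi)\le1/4$. Suppose that $\mathcal T$ contains $m$ nonzero orthogonal projections $P_k$, and choose states $\psi^{(k)}$ with $\psi^{(k)}(P_k)=1$. The evolution is injective because $\mathcal M$ has trivial center. So for every $t$ we can write $P_k=X_k(t)$ with orthogonal projections $X_k\in\mathcal O$. Applying (\ref{dom}) to $\psi^{(k)}$ and $X_k$ and summing, we get
\begin{equation}
m\le2q^2+\sum_k\big\{2q^2\epsilon_{\psi^{(k)}}(t)+2\psi_t^{(k)}(1-\Pi)\big\}.
\end{equation}
The time average of this inequality gives $m\le2q^2+m/2$. Hence $m\le4q^2$, and $\mathcal T$ is finite-dimensional.

The evolution acts on $\mathcal T$ as a continuous group of automorphisms, so it is generated by a Hermitian element of $\mathcal T$. If $\mathcal T$ contained a nonscalar operator, it would contain a nontrivial conserved projection. That is impossible, since the time average of any observable is the same in all states. So $\mathcal T$ consists of scalars. Every weak limit point of operators $A_t(t)$ with $\|A_t\|\le1$ and $t\to\infty$ lies in $\mathcal T$, and $\phi-\phi_+$ vanishes on it. This proves (\ref{mixing}).

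For strong convergence in (\ref{abel}) we may assume $\phi_+(A)=0$. If $\phi$ is the state of a unit vector $\Psi$, then
\begin{equation}
\Big\|\eta\int_0^\infty e^{-\eta t}A(t)\Psi\,dt\Big\|^2
=2\,{\rm Re}\ \eta^2\int_0^\infty\!\!\int_0^\infty dt\,ds\,e^{-\eta(2t+s)}\phi_t\big(A^\dagger A(s)\big).
\end{equation}
By (\ref{mixing}), $\phi_t$ may be replaced by $\phi_+$ uniformly in $s$, and $\phi_+(A^\dagger A(s))\to0$ as $s\to\infty$. The right side tends to zero, which completes the proof of (iii).

Finally we prove (iv). A projection $Q$ violating (C2) obeys (\ref{qfree}), and $Q^0(t)$ commutes with $H_S^0(t)=H_v+V^0(t)$. Differentiation gives $Q(t)=Q$. States supported in $Q$ and in $Q^\perp$ therefore remain distinguishable forever.

Let $\Gamma>0$. If (C1) fails, some combination of modes of equal frequency drops out of every $\ell_i$, and its vacuum projection violates (C2). Conversely, let (C1) hold and let an even projection $Q$ commute with $H_S$ and all $D_a$. Then $Q$ acts on the vibrations only. It commutes with $H_S-H_e$, and hence with $H_v$ and $H_v+\ell_i$, as we see in the sectors with zero and one electron. It therefore commutes with all $\ell_i^0(t)$. By (C1) these span all coordinates and momenta, so $Q$ is $0$ or $1$.

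\section{Comparisons with Green's function and mean-field methods}

The Green's function method expresses the transient current from channel $a$ through molecular correlation functions \cite{jwm}. For a product initial state and wide-band leads, with the energy integral carried out, the expression is
\begin{equation}
J_a(t)=\tfrac12\sum_i|v_{ia}|^2-\phi_t(D_a^\dagger D_a)
+\int_0^tdu\,\frac{{\rm Im}\big[e^{i\mu_au}\,\phi_{t-u}(\{D_a(u),D_a^\dagger\})\big]}{\beta_a\sinh(\pi u/\beta_a)} .
\label{jwm}
\end{equation}
Steady-state calculations assume that this has a limit. Under the hypotheses of (i) and (iii) we can prove it. For fixed $u$ the average of the anticommutator converges by (\ref{mixing}). For $u\le1$ it differs from the real number $\sum_i|v_{ia}|^2$ by at most $C\sqrt u$, uniformly in $t$, because of (\ref{short}) and (\ref{moments}). For large $u$ the kernel decays exponentially. Dominated convergence gives
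\begin{equation}
\lim_{t\to\infty}J_a(t)=\tfrac12\sum_i|v_{ia}|^2-\phi_+(D_a^\dagger D_a)
+\int_0^\infty du\,\frac{{\rm Im}\big[e^{i\mu_au}\,\phi_+(\{D_a(u),D_a^\dagger\})\big]}{\beta_a\sinh(\pi u/\beta_a)} .
\label{mw}
\end{equation}
This is the Meir-Wingreen current \cite{mw}, and it does not depend on the initial state. Without vibrations and with $H_e=d^\dagger h d$, the anticommutator is a number. Equation (\ref{mw}) then reduces to the Landauer formula obtained in Ref.~\cite{gelin},
\begin{equation}
J_a=\sum_{a'}\int\frac{d\omega}{2\pi}\,\{f_a(\omega)-f_{a'}(\omega)\}\,\big|[v^\dagger(\omega-h+i\Gamma/2)^{-1}v]_{aa'}\big|^2 .
\end{equation}

As an example with vibrations we take the Anderson-Holstein model,
\begin{equation}
H_S=\varepsilon n+\Omega\,b^\dagger b+\lambda n(b+b^\dagger),
\end{equation}
between two leads with total width $\Gamma>0$. Conditions (C1) and (C2) hold for every $\lambda\ne0$. They also hold if spin and a Hubbard interaction of either sign are added, with both spin directions coupled to the leads. The mean-field approximation replaces $\varepsilon$ by $\varepsilon-2\lambda^2\langle n\rangle/\Omega$, and at strong coupling it can have several stable solutions \cite{galperin}. By (iii), the exact model has one steady state at any nonzero temperature. The mean-field solutions can thus describe only long-lived transients.

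By (\ref{moments}) and (\ref{mixing}), the vibrational energy and all its moments converge to finite limits. This holds although the mode has no damping of its own. It is consistent with the divergence at infinite bias found in Ref.~\cite{hartle}, since our constants $C_p$ depend on the bias. The simulations of Ref.~\cite{wilner} concern a continuum of phonons, a finite band and zero temperature, and our results do not apply to them.

\section{Conclusions}

We have proved that asymptotic operators exist for a class of junctions with interacting electrons and unbounded vibrational degrees of freedom, at arbitrary coupling and bias. The central result is the drift inequality (\ref{drift}), which excludes runaway heating. At nonzero temperature it leads to a unique steady state and to a limiting current. When all orbitals are broadened, the absence of a dark mode is both necessary and sufficient for this.

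The proof gives no relaxation rate and no closed formula for $\phi_+$. It uses the wide-band limit and the fact that all modes couple to the occupations of one set of orbitals. Finite bands, the noncommuting couplings that produce nonconservative forces \cite{lu}, modes coupled only to uncontacted orbitals, and uniqueness at zero temperature are not covered.

\end{document}
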